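\documentclass[leqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\up}{{\uparrow}}
\numberwithin{equation}{section}

\title{Topological Posets and Approximate Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarez and Geoghegan extended a theorem of McCord from discrete posets to a class of topological posets which they call geometric: {\it the order complex maps by a weak homotopy equivalence to the poset with its Up topology}. We give a short proof. It rests on the fact that the order complex of the elements above a given point is a cone, together with an elementary lifting argument which needs no separation axiom. Two of the original hypotheses, the Openness Property and the trivial shape condition, are not used. In particular, the conclusion holds for every compact semialgebraic mirrored poset.
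\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}
Sending each point of the order complex of a poset to the largest vertex of the simplex carrying it defines a function $f$ from the complex to the poset. McCord \cite{Mc} showed that $f$ is a weak homotopy equivalence when the upward closed subsets of the poset are declared open. \v{Z}ivaljevi\'{c} \cite{Zi} introduced order complexes for posets which already have a topology. Alvarez and Geoghegan \cite{AG}, motivated by tropical phased matroids, proved a version of McCord's theorem in that setting. They call it the Comparison Theorem.

Their proof, the only earlier one known to us, shows that the basic open sets of the poset and their pre-images under $f$ are all weakly contractible. The first of these tasks is the hard one, because it involves building maps into a non-Hausdorff space subject to exact order relations. The point of the present paper is that this task can be omitted. It is enough to know that the pre-image of a small neighborhood contracts inside the pre-image of a larger one, and this holds because the pre-image can be pushed close to a cone.

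The proof occupies Sections \ref{prelim}--\ref{lifting}. It quotes three textbook facts about polyhedra and no result of \cite{AG}. The lifting method comes from the Vietoris-type theorems of Smale \cite{Sm}, Kozlowski \cite{Ko} and Dugundji \cite{Du}. Section \ref{earlier} says what is borrowed and compares the two proofs.

\subsection{Topological Posets}
We take our terminology from \cite{Zi} and \cite{AG}.

\begin{Def}
A {\it topological poset} is a Hausdorff space $\X$ with a partial order whose graph $\cP\coloneqq\{(x,y)\mid x\leq y\}$ is closed in $\X\times\X$. It is an {\it $M$-poset}, or {\it mirrored poset}, if we are also given a finite poset $\cR$ and a strictly increasing function $\mu\colon\X\to\cR$ whose fibers $X_r\coloneqq\mu^{-1}(r)$ are closed and non-empty.
\end{Def}

\begin{notation}
For $x\in\X$ and $A\subseteq\X$ put
$$\up x\coloneqq\{y\mid x\leq y\},\qquad \up A\coloneqq\bigcup_{a\in A}\up a,\qquad A^{\flat}\coloneqq\{y\mid \up y\subseteq A\}.$$
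We call $A$ an {\it up-set} if $\up A=A$. Thus $A^\flat$ is the largest up-set contained in $A$. We write $x^{(s)}$ for $\up x\cap X_s$, and $I$ for $[0,1]$. Maps are continuous.
\end{notation}

\begin{Def}
The {\it Up topology} on $\X$ consists of the open up-sets. We call these sets {\it Up-open}. Without the prefix, topological terms applied to subsets of $\X$ refer to the given Hausdorff topology.
\end{Def}

A standing assumption in \cite{AG} is the {\it Openness Property}: $\up U$ is open for every open subset $U$ of every $X_r$. The Up topology is there generated by the sets $\up U$, with $U$ in a chosen basis of some $X_r$. Under that assumption the two definitions agree. Indeed, each $\up U$ is an open up-set, and an open up-set $W$ is the union of the $\up U$ with $U\subseteq W$.

\subsection{The Order Complex and the Comparison Map}
Let $\Sigma$ be the simplex with vertex set $\cR$ and barycentric coordinates $(t_r)$. The {\it join} $J$ of the spaces $X_r$ is the target of the quotient map
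$$q\colon\Sigma\times\prod_{r\in\cR}X_r\longrightarrow J$$
which forgets $x_r$ whenever $t_r=0$. Its points are written as formal sums $z=\sum t_rx_r$. The {\it vertices} of $z$ are the $x_r$ with $t_r>0$.

\begin{Def}
For $A\subseteq\X$, let $\Delta(A)$ be the subspace of $J$ consisting of the points whose vertices form a chain in $A$. The space $\Delta(\X)$ is the {\it order complex}. The {\it Comparison Map} $f\colon\Delta(\X)\to\X$ sends a point to its largest vertex. The target of $f$ always has the Up topology.
\end{Def}

Clearly $f$ is onto. Its continuity is part of Lemma \ref{push}.

\subsection{Geometric Posets, Tame Posets and the Main Theorem}
As in \cite[Section 3.1]{AG}, a {\it polyhedron} is the space of a locally finite rectilinear simplicial complex, embedded as a closed subset of a Euclidean space.

\begin{Def}
An $M$-poset is {\it polyhedral} if the $X_r$ are polyhedra and $\cP$ is a subpolyhedron of $\X\times\X$. A polyhedral $M$-poset with the Openness Property is {\it geometric} if the following hold whenever $r<s$.
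\begin{itemize}
\item[A1:] For all $x\in X_r$, $x^{(s)}$ is a non-empty compact set.
\item[A2:] In the Hausdorff metric, $x^{(s)}$ depends continuously on $x\in X_r$.
\item[A3:] For $U$ in a chosen basis of conical open subsets of $X_r$, and $y\in\up\overline U\cap X_s$, the set of points of $\overline U$ below $y$ has trivial shape\footnote{That is, it contracts in each of its neighborhoods. Our proof does not use this notion.}.
\end{itemize}
\end{Def}

\begin{thm}[{\bf Comparison Theorem} {\cite[Theorem 1.1]{AG}}]\label{comparison}
For every geometric $M$-poset, $f\colon\Delta(\X)\to\X$ is a weak homotopy equivalence.
\end{thm}

The next definition records what our proof needs.

\begin{Def}
An $M$-poset $\X$ is {\it tame} if it is a closed subspace of some $\R^m$ and has these two properties.
\begin{itemize}
\item[T1:] For every closed cube $Q\subseteq\R^m$, the sets $X_r\cap Q$ and $\cP\cap(Q\times Q)$ are semialgebraic.
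\item[T2:] Each $\up x$ is compact, and $O^\flat$ is open for every open $O\subseteq\X$.
\end{itemize}
\end{Def}

Geometric $M$-posets are tame (Proposition \ref{tame}), so Theorem \ref{comparison} is a special case of:

\begin{thm}\label{main}
For every tame $M$-poset, $f\colon\Delta(\X)\to\X$ is a weak homotopy equivalence.
\end{thm}

\subsection{A criterion for weak homotopy equivalence}

\begin{Def}
A surjective map $f\colon E\to B$ is {\it locally inessential} if every open neighborhood $W$ of every point $b\in B$ contains an open neighborhood $W'$ of $b$ such that the inclusion $f^{-1}(W')\hookrightarrow f^{-1}(W)$ is homotopic to a constant map.
\end{Def}

\begin{thm}\label{criterion}
A locally inessential map $f\colon E\to B$ onto a second countable space is a weak homotopy equivalence.
\end{thm}

No separation or local connectivity is assumed of $B$. We prove this in Section \ref{lifting}. For a tame $M$-poset, the Up topology is second countable by Lemma \ref{countable}, and the Comparison Map is locally inessential by Proposition \ref{local}. These three statements give Theorem \ref{main}.

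\section{Examples}
These examples illustrate the hypotheses. Nothing later depends on them.

\subsection{A poset without Property A3}\label{fold}
Let $X_1=[-1,1]$ and $X_2=[0,1]$, with $x\in X_1$ lying below $|x|\in X_2$. This $M$-poset is tame by Proposition \ref{tame}. Property A3 fails for every choice of basis: if $0\in U\subseteq X_1$, then exactly two points of $\overline U$ lie below each small $y>0$.

\subsection{A poset without the Openness Property}
Let $\X$ consist of the non-zero triples in $(\{0\}\cup S^1)^3\subseteq\mathbb C^3$ for which $0$ lies in the convex hull of the non-zero entries. One moves down in the order by changing entries to $0$, and $\mu$ counts the non-zero entries. This is the poset $(1,1,1)^\perp$ over the tropical phase hyperfield, considered in \cite[Section 2.3]{AG}. It is compact and semialgebraic, so Proposition \ref{tame} and Theorem \ref{main} apply to it. However, $\up X_2$ is not open. It contains $(1,-1,i)$, but not the points $(1,-e^{i\epsilon},i)\in X_3$ for small $\epsilon>0$.

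\subsection{A poset for which the conclusion fails}
Delete $0$ from $X_2$ in the example of Section \ref{fold}. The result is polyhedral and has the Openness Property, but violates A1 and T2. Its order complex is the double mapping cylinder of $X_1\leftarrow X_1-\{0\}\to X_2$, which has the homotopy type of a circle. Yet $\X$ is contractible in the Up topology: multiply by $u$ at time $u\in(0,1]$, and send everything to $0\in X_1$ at time $0$. This is continuous at time $0$ because each Up-neighborhood of $0$ contains all points of $X_1$ and $X_2$ of small absolute value.

\section{Preliminaries}\label{prelim}

\subsection{Tools concerning polyhedra}
We use the following standard facts.
\begin{enumerate}[(P1)]
\item Polynomial images of semialgebraic sets are semialgebraic, and a compact semialgebraic set is homeomorphic to a compact polyhedron \cite[Proposition 2.2.7 and Theorem 9.2.1]{BCR}.
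\item A map from a closed subset of a metrizable space to a compact polyhedron extends over a neighborhood of that subset\footnote{This follows from the Tietze Extension Theorem, since a compact polyhedron is a Euclidean neighborhood retract \cite[Corollary A.10]{Ha}.}.
\item Given an open cover of a simplicial complex, there is a subdivision in which every closed simplex lies in a member of the cover \cite[Theorem 16.4]{Mu}.
\end{enumerate}

\subsection{Some consequences of the hypotheses}

\begin{prop}\label{tame}
An $M$-poset $\X$ is tame in each of these cases:
\begin{enumerate}[\rm (i)]
\item $\X$ is polyhedral and satisfies {\rm A1} and {\rm A2};
\item $\X\subseteq\R^m$ is compact, and the sets $X_r$ and $\cP$ are semialgebraic.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Place the polyhedra $X_r$ in disjoint affine subspaces of one $\R^m$. The sets in T1 are finite unions of convex polytopes, so they are semialgebraic. For $x\in X_r$, the set $\up x=\{x\}\cup\bigcup_{s>r}x^{(s)}$ is compact by A1. Suppose it lies in the open set $O$. Then for some $\epsilon>0$ and all $s>r$, $O$ contains the $\epsilon$-neighborhood of $x^{(s)}$ in $X_s$. By A2, $\up y\subseteq O$ for all $y$ near $x$. So $O^\flat$ is open.

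(ii) T1 is immediate. The set $\up x$ is closed, hence compact. The complement of $O^\flat$ is the first projection of the compact set $\cP\cap(\X\times(\X-O))$, so it is closed.
\end{proof}

\begin{lemma}\label{countable}
The Up topology of a tame $M$-poset is second countable.
\end{lemma}

\begin{proof}
Take a countable basis of the subspace $\X\subseteq\R^m$ which is closed under finite unions. If $W$ is Up-open and $x\in W$, then, $\up x$ being compact, some member $O$ of this basis satisfies $\up x\subseteq O\subseteq W$. The set $O^\flat$ is Up-open and $x\in O^\flat\subseteq W$.
\end{proof}

\section{Pre-images of Up-open sets}\label{preimages}
Throughout this section $\X\subseteq\R^m$ is a tame $M$-poset and $d$ is Euclidean distance.

\subsection{Two lemmas on order complexes}

\begin{lemma}\label{push}
If $W$ is Up-open, then $f^{-1}(W)$ is open in $\Delta(\X)$ and can be deformed within itself into $\Delta(W)$.
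\end{lemma}

\begin{proof}
The function $\varphi(x)\coloneqq\min\{1,d(x,\X-W)\}$ on $\X$ is continuous, and it is positive exactly on $W$. (If $W=\X$, read $\varphi=1$.) So the points of $J$ with a vertex in $W$ form the open set $J_W\coloneqq\{z\mid\sum t_r\varphi(x_r)>0\}$. A finite chain meets an up-set if and only if its largest element belongs to that set. Hence $f^{-1}(W)=\Delta(\X)\cap J_W$.

Define $H\colon J_W\times I\to J$ by rescaling the coefficients:
$$H\Bigl(\sum_r t_rx_r,\,u\Bigr)\coloneqq\sum_r\frac{t_rw_r}{\sum_s t_sw_s}\,x_r,\qquad\text{where } w_r=1-u+u\varphi(x_r).$$
The denominator is positive. The formula is continuous on $q^{-1}(J_W)\times I$, and $q^{-1}(J_W)\times I\to J_W\times I$ is a quotient map because $J_W$ is open and $I$ is locally compact. So $H$ is continuous, and $H(z,0)=z$. The vertices of $H(z,u)$ are those of $z$ when $u<1$, and are the vertices of $z$ lying in $W$ when $u=1$. Thus $H$ restricts to the required deformation.
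\end{proof}

The formula
$$e\Bigl(\sum t_rx_r\Bigr)\coloneqq(t_r,\;t_r\cdot x_r)_{r\in\cR},$$
in which the dot is scalar multiplication, defines a continuous injection $e\colon J\to(\R\times\R^m)^{\cR}$. Therefore $J$ is Hausdorff, and $e$ embeds each compact subset of $J$.

\begin{lemma}\label{compact}
If $A\subseteq\X$ is compact, so is $\Delta(A)$. If $A$ is the intersection of $\X$ with a finite union of closed cubes, then $\Delta(A)$ is homeomorphic to a compact polyhedron.
\end{lemma}

\begin{proof}
For each non-empty chain $c\subseteq\cR$, let $\Sigma_c$ be the face of $\Sigma$ spanned by $c$, and let
$$A_c\coloneqq\Bigl\{(x_r)\in\prod_{r\in c}(A\cap X_r)\Bigm| (x_r,x_s)\in\cP\text{ whenever }r<s\Bigr\}.$$
This set is compact because $\cP$ and the $X_r$ are closed. The space $\Delta(A)$ is the union of the images in $J$ of the finitely many sets $\Sigma_c\times A_c$, so it is compact. In the second case the $A_c$ are semialgebraic by T1, and $e(\Delta(A))$ is a finite union of polynomial images of the sets $\Sigma_c\times A_c$. Now apply (P1).
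\end{proof}

\subsection{Contracting a pre-image near a cone}

\begin{prop}\label{local}
The Comparison Map is locally inessential.
\end{prop}

\begin{proof}
Let $W$ be Up-open and let $x\in W$. Cover the compact set $\up x\subseteq W$ by the interiors of finitely many closed cubes $Q$ with $Q\cap\X\subseteq W$, and let $A$ be the part of $\X$ in their union. By Lemma \ref{compact}, $Z\coloneqq\Delta(A)$ is homeomorphic to a compact polyhedron. Also $Z\subseteq f^{-1}(W)$.

The compact set $C\coloneqq\Delta(\up x)\subseteq Z$ is a cone. Indeed, adjoining $x$ to a chain in $\up x$ gives a chain, so $e(C)$ is star-shaped about $e(x)$. Map $(Z\times\{0,1\})\cup(C\times I)$ to $Z$ by the identity at time $0$, by the constant $x$ at time $1$, and by the cone contraction on $C\times I$. By (P2) this map extends over a neighborhood in $Z\times I$. Since $I$ is compact, that neighborhood contains $N\times I$ for some open subset $N$ of $Z$ containing $C$. Thus $N$ contracts to a point in $Z$.

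Let $A_k\coloneqq\{a\in A\mid d(a,\up x)\leq 1/k\}$. The compact sets $\Delta(A_k)$ decrease and have intersection $C$, so $\Delta(A_k)\subseteq N$ for some $k$. The interior $O$ of $A_k$ in $\X$ contains $\up x$. By T2, $W'\coloneqq O^\flat$ is Up-open, and $x\in W'\subseteq A_k\subseteq W$. Lemma \ref{push} deforms $f^{-1}(W')$ within itself into $\Delta(W')\subseteq N$, and $N$ contracts to a point in $Z\subseteq f^{-1}(W)$.
\end{proof}

\section{Proof of the criterion}\label{lifting}
Posets play no further role. In this section $f\colon E\to B$ is any locally inessential map.

\subsection{Approximate lifts}
We use the same letter for a simplicial complex and its underlying space. Simplexes are closed.

\begin{lemma}\label{lift}
Let $L$ be a subcomplex of a locally finite, finite-dimensional simplicial complex $K$. Let $g\colon K\to B$ and $h_0\colon L\to E$ be maps with $fh_0=g|L$. Let $(C_i)$ be a locally finite family of closed subsets of $K$, and for each $i$ let $W_i\subseteq B$ be an open set containing $g(C_i)$. Then $h_0$ extends to a map $h\colon K\to E$ such that $fh(C_i)\subseteq W_i$ for all $i$.
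\end{lemma}

\begin{proof}
We induct on $n=\dim K$, starting with the empty complex. A point $p\in K$ lies in only finitely many $C_i$, so
$$O_p\coloneqq\bigcap\{W_i\mid p\in C_i\}$$
is an open neighborhood of $g(p)$. (The intersection of no sets is $B$.) Choose an open set $O'_p$ with $g(p)\in O'_p\subseteq O_p$ such that $f^{-1}(O'_p)$ contracts to a point in $f^{-1}(O_p)$. By local finiteness,
$$T_p\coloneqq g^{-1}(O'_p)-\bigcup\{C_i\mid p\notin C_i\}$$
is an open neighborhood of $p$. Use (P3) to subdivide $K$ so that each simplex $\sigma$ lies in some $T_{p(\sigma)}$. If $\sigma$ meets $C_i$ then $p(\sigma)\in C_i$. Hence
\begin{equation}\label{small}
O_{p(\sigma)}\subseteq W_i\quad\text{whenever }\sigma\cap C_i\neq\emptyset.
\end{equation}

Apply the induction hypothesis to the skeleton $K^{n-1}$ of this subdivision and its subcomplex $L\cap K^{n-1}$. In place of the pairs $(C_i,W_i)$, use the pairs $(C_i\cap K^{n-1},W_i)$ together with one pair $(\partial\sigma,O'_{p(\sigma)})$ for each $n$-simplex $\sigma$. The closed sets in these pairs still form a locally finite family, and $g$ carries each of them into its partner. We obtain $h$ on $K^{n-1}$, and we extend it by $h_0$ on $L$. The required inclusions hold on $K^{n-1}\cup L$.

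If $\sigma$ is an $n$-simplex not in $L$, then $h(\partial\sigma)\subseteq f^{-1}(O'_{p(\sigma)})$. So $h$ extends over $\sigma$ with values in $f^{-1}(O_{p(\sigma)})$. (For $n=0$ this only says that the latter set is non-empty.) By \eqref{small} the required inclusions hold on $\sigma$ as well.
\end{proof}

\subsection{From approximate lifts to a homotopy}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $D$ be an $n$-simplex, $n\geq0$, and let $g\colon D\to B$ and $h_0\colon\partial D\to E$ be maps with $fh_0=g|\partial D$. It suffices to extend $h_0$ to a map $h\colon D\to E$ with $fh$ homotopic to $g$ rel $\partial D$. Indeed, the case of constant $h_0$ then shows that $f$ is surjective on $\pi_n$ at every base point, and the general case shows that $f$ is injective on $\pi_{n-1}$.

Fix countable bases for $D$ and $B$. List as $(U_1,W_1),(U_2,W_2),\dots$ all the pairs of basic open sets $U\subseteq D$, $W\subseteq B$ with $g(\overline U)\subseteq W$. Put
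$$K\coloneqq D\times(0,1],\qquad L\coloneqq\partial D\times(0,1],\qquad C_i\coloneqq\overline{U_i}\times(0,1/i].$$
The usual triangulations of the prisms $D\times[\frac1{k+1},\frac1k]$ make $K$ a locally finite complex with subcomplex $L$. The $C_i$ form a locally finite family of closed subsets of $K$. Apply Lemma \ref{lift} to $(p,t)\mapsto g(p)$ and $(p,t)\mapsto h_0(p)$. We get a map $G\colon K\to E$ such that $G(p,t)=h_0(p)$ on $L$ and $fG(C_i)\subseteq W_i$ for all $i$. Define $F\colon D\times I\to B$ by
$$F(p,t)\coloneqq\begin{cases} g(p)&\text{if }t=0,\\ fG(p,t)&\text{if }t>0.\end{cases}$$

Continuity needs checking only at the points $(p,0)$. Let $W$ be a neighborhood of $g(p)$. Since $g$ is continuous and $D$ is regular, there is an $i$ with $p\in U_i$ and $W_i\subseteq W$. Then $F$ carries the neighborhood $U_i\times[0,1/i)$ of $(p,0)$ into $W_i\subseteq W$. So $F$ is a homotopy rel $\partial D$ from $g$ to $fh$, where $h\coloneqq G(\cdot,1)$ extends $h_0$.
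\end{proof}

Theorem \ref{main} now follows from Lemma \ref{countable}, Proposition \ref{local} and Theorem \ref{criterion}. By Proposition \ref{tame}(i), so does Theorem \ref{comparison}.

\section{Appendix on earlier work}\label{earlier}

The proof in \cite{AG} goes through McCord's local criterion \cite{Mc}, by which a map is a weak homotopy equivalence if it is one over each basic open set. To apply it, one must understand the sets $\up U$ as well as their pre-images. The sets $\up U$ are treated in Sections 4.1, 5.1 and 6.1 of \cite{AG}, using partial realizations, metric estimates, and a lifting theorem for cell-like maps. The pre-images are treated in Sections 4.2, 4.3, 5.2 and 6.2, using shape theory and the theorem that cell-like maps of polyhedra are homotopy equivalences. Both arguments proceed from two levels to three, and then to general $\cR$.

Here Section \ref{lifting} replaces both McCord's criterion and the study of $\up U$, while Section \ref{preimages} replaces the study of the pre-images. There is no induction on $\cR$. Property A3 serves in \cite{AG} to make certain maps cell-like, and those maps do not appear in our argument.

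Several of our ingredients are old. For discrete posets, the use of the cone $\Delta(\up x)$, and the deformation of $f^{-1}(\up x)$ onto it, are McCord's. Lemma \ref{push} adapts that deformation by the familiar device of rescaling barycentric coordinates; a related deformation occurs in \cite[Section 4.2]{AG}. That a compact contractible subset of a polyhedron has a neighborhood which contracts in the polyhedron is a standard observation in the theory of retracts.

Being locally inessential is a form of the $UV^\infty$ condition of geometric topology. The method of lifting approximately, one skeleton at a time, under such a condition goes back to \cite{Sm}, \cite{Ko}, \cite{Du} and Lacher \cite{La}. Theorem \ref{criterion} is a variant of their results, which are usually stated for metrizable or paracompact targets. Triangulations which become finer toward a closed set are also classical, and are used in \cite{AG}. Our adjustment is to measure the accuracy of a lift by the pairs $(C_i,W_i)$, so that the method applies directly to the Up topology.

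\end{document}
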